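\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Non-decaying flows in an infinite layer]
{Global solutions to the primitive and Navier--Stokes equations
in an infinite layer without decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35Q86, 35Q30, 76D03}
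\keywords{Primitive equations, Navier--Stokes equations, uniformly local spaces}

\begin{abstract}
We prove that the three-dimensional viscous primitive equations in a
horizontally infinite layer have a global solution, smooth for positive times,
for every initial velocity in $L^2_{ul}$ and every bounded initial temperature.
For data in $H^1_{ul}$ the solution is strong and unique. The data need not be
small, decaying, or horizontally periodic. The underlying energy estimate also
yields global suitable weak solutions to the three-dimensional Navier--Stokes
equations for all data in $L^2_{ul}$ that are periodic in one direction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
This paper concerns two models of a viscous fluid in the layer
$\Omega=\R^2\times\T$, $\T=\R/\Z$, with no decay imposed in the horizontal
directions. We denote points by $(x,z)$. The operators $\nabla$ and $\dv$ act in
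$x$, while $D=(\nabla,\partial_z)$ and $\Delta$ are three-dimensional. The first
model is the system of primitive equations of the ocean and atmosphere,
\[
(PE)\qquad
\begin{cases}
\partial_t v+v\cdot\nabla v+w\,\partial_z v+fv^\perp+\nabla p=\Delta v,\\
\partial_t\theta+v\cdot\nabla\theta+w\,\partial_z\theta+\kappa w=\Delta\theta,\\
\partial_z p=\theta,\qquad \dv v+\partial_z w=0,\\
(v,\theta)|_{t=0}=(v_0,\theta_0),
\end{cases}
\]
and the second is the Navier--Stokes system,
\[
(NS)\qquad
\begin{cases}
\partial_t u+u\cdot Du+Dp=\Delta u,\\
D\cdot u=0,\\
u|_{t=0}=u_0.
\end{cases}
\]
In $(PE)$, $v$ and $w$ are the horizontal and vertical velocities, $\theta$ is
the deviation of the temperature from the profile $\kappa z$, and $f$ is the
Coriolis parameter. The real constants $f$ and $\kappa$ are arbitrary. We take
$v,p$ even and $w,\theta$ odd in $z$. This is the usual way of writing the
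problem on $0<z<1/2$ with stress-free, impermeable, isothermal boundaries.

When the total energy is finite, $(PE)$ is globally well-posed by the theorem of
Cao and Titi \cite{CT}, and $(NS)$ has global weak solutions by the theorem of
Leray. Both proofs begin with the energy inequality. If the data are merely
bounded, then infinitely much energy is available. Nothing obvious prevents
advection and pressure from carrying an unbounded amount of it into a bounded
region in finite time. For planar flows this is excluded by the maximum principle
for the vorticity, which neither $(PE)$ nor $(NS)$ has. We show that it is
nevertheless impossible.

Our starting point is the device of Serfati \cite{Se}, in the form developed by
Ambrose, Cozzi, Erickson, and Kelliher \cite{ACEK}. One cuts the kernel of a
nonlocal law into a near field and a far field, and moves two derivatives from
the quadratic flux onto the far field, which makes it integrable. In \cite{ACEK}
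this is done at a fixed radius and gives solutions for a short time. The radius
is a free parameter, however, and we let the history of the solution select it.

To explain how, let $E_R(t)$ be the largest energy in a vertical cylinder of
radius $R$, so that $E_R(0)\le CR^2$. If one estimates the flux into the cylinder
by $E_R$ alone, the density $e=E_R/R^2$ obeys an inequality of the type
$e'\le Ce^3$. This does not improve as $R$ grows, and it gives only a finite time
of existence. We show instead that the relative rate of change of $E_R$ is at
most
\[
C\big(R^{-1}W^{1/2}+R^{-4}W^2\big),\qquad W=1+E_1 .
\]
Let $\rho(t)$ be the radius at which the integral of this rate over $[0,t]$ is of
order one. At that radius the energy density is still comparable to its initial
bound, so $W(t)\le C\rho(t)^2$. Inserting this into the definition of $\rho$
gives a \emph{linear} differential inequality for $\rho$. Once the energy is
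controlled, we obtain regularity for $(PE)$ by localizing the estimates of Cao
and Titi.

\subsection{Main results}
Theorems \ref{T:Main1} and \ref{T:Main2} summarize what we prove. The full
statements, with quantitative bounds, are Theorems \ref{T:PE} and \ref{T:NS}. The
function spaces are defined in Section \ref{S:Spaces}, and a bar denotes the
average in $z$.

\begin{theorem}\label{T:Main1}
Let $v_0\in L^2_{ul}(\Omega)$ be even in $z$ with $\dv\bar v_0=0$, and let
$\theta_0\in L^\infty(\Omega)$ be odd in $z$. Then $(PE)$, with the pressure law
\eqref{e:PElaw}, has a solution for all $t>0$ that attains these data in
$L^2_{loc}$. The functions $v,\theta$ and all of their derivatives are bounded on
$[\tau,T]\times\Omega$ whenever $0<\tau<T<\infty$.

If also $(v_0,\theta_0)\in H^1_{ul}(\Omega)$, then the solution is strong up to
$t=0$, and it is the only strong solution with these data.
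\end{theorem}

\begin{theorem}\label{T:Main2}
Let $u_0\in L^2_{ul}(\Omega)$ be divergence-free. Then $(NS)$ has a suitable weak
solution for all $t>0$ that attains $u_0$ in $L^2_{loc}$ and satisfies
\[
\norm{u(t)}_{L^2_{ul}}^2\le C\mu\,e^{C\mu^2t},\qquad
\mu=1+\norm{u_0}_{L^2_{ul}}^2 .
\]
\end{theorem}

A pressure law cannot be omitted from the uniqueness statement. Indeed, every
$v=g(t)$, with $\theta=0$ and $p=-(g'+fg^\perp)\cdot x$, solves $(PE)$.

\subsection{Prior work}
The mathematical theory of $(PE)$ began with Lions, Temam, and Wang \cite{LTW}.
Global strong solutions for large data of finite energy were obtained by Cao and
Titi \cite{CT} and Kobelkov \cite{Ko}, and for other boundary conditions by
Kukavica and Ziane \cite{KZ}. The work closest to Theorem \ref{T:Main1} is that
of Giga, Gries, Hieber, Hussein, and Kashiwabara \cite{GGHHK}. They solve the
velocity equations in an infinite layer, locally in time, for non-decaying data
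in $BUC(\R^2;L^1_z)$. They continue the solution globally under the additional
hypothesis that the data are horizontally periodic. To our knowledge, global
existence for general bounded data has remained open, even for smooth data and
weak solutions. Theorem \ref{T:Main1} settles it.

For the planar Navier--Stokes equations with bounded data, global existence is
due to Giga, Matsui, and Sawada \cite{GMS}. Zelik \cite{Z13} obtained much better
bounds by estimating the energy on large balls; see also Gallay \cite{Ga} and,
for the Euler equations, Cobb and Koch \cite{CK}. These arguments use the
boundedness of the vorticity. Energy methods that do not use it were developed
for strips and cylinders in \cite{Z07,Z08,AZ}. There only one direction is
unbounded, so $E_R$ is of order $R$ and the flux is relatively small for large
$R$. That gain is lost in a layer.

In $\R^3$, Lemari\'e-Rieusset \cite{LR} constructed local energy solutions for
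data in $L^2_{ul}$ and showed that they are global when the data vanish at
infinity. Later results allow data whose local oscillation vanishes at infinity
\cite{KT}, or whose energy on balls of radius $R$ is $o(R^2)$ \cite{BT,BKT,FL}.
Viewed on $\R^3$, the data of Theorem \ref{T:Main2} have energy of order $R^3$,
and their oscillation need not decay in any direction.

Several ingredients of our proof are borrowed. The pressure identity follows
\cite{Se,Ke,ACEK}, and its localized form is familiar from \cite{LR}. Working on
balls whose radius depends on the time horizon is Zelik's idea. Closing the
estimate by a linear inequality for the radius parallels the argument of Fritz
and Dobrushin \cite{FD} for infinite systems of particles in the plane. The order
of the estimates in Section \ref{S:Apriori} is that of \cite{CT}. What we add is
the two-scale bound for the flux, the resulting global energy estimate, and
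uniformly local versions of the regularity and uniqueness arguments.

\subsection{Organization of the paper}
Section \ref{S:Prelim} collects definitions and preliminary lemmas. The energy
estimate common to both systems is proved in Section \ref{S:Energy}. We treat
$(PE)$ in Section \ref{S:PE} and $(NS)$ in Section \ref{S:NS}. The properties of
the pressure identity are verified in Appendix \ref{A:Pressure}.

\section{Definitions and preliminary lemmas}\label{S:Prelim}

For $F$ on $\Omega$ we set $\bar F=\int_\T F\,dz$ and $\tilde F=F-\bar F$. If
$\bar F=0$, then $\partial_z^{-1}F$ is the antiderivative in $z$ with zero
average. Let $B_R(y)$ be a disc in $\R^2$ and $Q_R(y)=B_R(y)\times\T$. We fix
$\phi\in C_c^\infty(B_2(0))$ with $0\le\phi\le1$ and $\phi=1$ on $B_1(0)$, and
put $\phi_{y,R}(x)=\phi((x-y)/R)$. From now on, \emph{periodic} means periodic in
both horizontal variables.

\subsection{Uniformly local Sobolev spaces}\label{S:Spaces}

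\begin{definition}
For $1\le r<\infty$, an integer $k\ge0$, and a time interval $I$, the spaces
$L^r_{ul}$, $H^k_{ul}$, and $X^k(I)$ are defined by the norms
\begin{gather*}
\norm{F}_{L^r_{ul}}=\sup_y\norm{F}_{L^r(Q_1(y))},\qquad
\norm{F}_{H^k_{ul}}=\sup_y\norm{F}_{H^k(Q_1(y))},\\
\norm{F}_{X^k(I)}=\sup_y\Big(\norm{F}_{L^\infty(I;H^k(Q_1(y)))}
+\norm{F}_{L^2(I;H^{k+1}(Q_1(y)))}\Big).
\end{gather*}
\end{definition}

Any other fixed radius gives equivalent norms. We write $\norm{F}_{4,2}$ for the
norm in $L^4_xL^2_z$.

\begin{lemma}\label{L:GN}
On $Q_\ell(y)$, $1\le\ell\le8$, and for $2\le r\le 6$,
\[
\norm{F}_{4,2}\le C\norm{F}_{L^2}^{1/2}\norm{F}_{H^1}^{1/2},\qquad
\norm{F}_{L^r}\le C\norm{F}_{L^2}^{1-\sigma}\norm{F}_{H^1}^{\sigma},\quad
\sigma=\frac32-\frac3r .
\]
\end{lemma}
\begin{proof}
The second bound is the Gagliardo--Nirenberg inequality. The first is
Ladyzhenskaya's inequality on a disc for $m(x)=\norm{F(x,\cdot)}_{L^2_z}$, since
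$|\nabla m|\le\norm{\nabla F}_{L^2_z}$.
\end{proof}

\subsection{The pressure}
Let $G$ be the fundamental solution of $\Delta$ on $\Omega$. It differs from
$(2\pi)^{-1}\log|x|$ by a function that decays exponentially, with all
derivatives, as $|x|\to\infty$. Hence
\begin{equation}\label{e:G}
|D^jG(x,z)|\le C_j|x|^{-j}\qquad\text{for }|x|\ge1,\ j\ge1 .
\end{equation}
Let $a=a(x)$ be a smooth, compactly supported function equal to $1$ near $x=0$.
For a matrix field $F\in L^1_{ul}$ we define, summing over $i,j\in\{1,2,3\}$,
\begin{equation}\label{e:P}
\cP F=-(a\,DG)*\partial_i\partial_jF^{ij}
-\big[\partial_i\partial_j((1-a)DG)\big]*F^{ij}.
\end{equation}
This is the version on $\Omega$ of the pressure identity of \cite{ACEK}. A
$2\times2$ matrix is regarded as a $3\times3$ matrix by adding zeros. The next
lemma is proved in Appendix \ref{A:Pressure}.

\begin{lemma}\label{L:Pressure}
Let $F\in L^1_{ul}$.

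\noindent (i) $\cP F$ does not depend on $a$, and $\cP F=Dq$ for a distribution
$q$ with $-\Delta q=\partial_i\partial_jF^{ij}$. If $F$ is independent of $z$, or
periodic, then so is $q$.

\noindent (ii) For $R\ge1$ and $y\in\R^2$, we have $q=q_1+q_2+c$ on $Q_{2R}(y)$,
where $c$ is a constant and, for $1<r<\infty$,
\[
\norm{q_1}_{L^r(\Omega)}\le C_r\norm{F}_{L^r(Q_{8R}(y))},\qquad
\norm{q_2}_{L^\infty(Q_{2R}(y))}\le\frac{C}{R^2}\sup_{y'}\norm{F}_{L^1(Q_R(y'))}.
\]
When $R=1$, we also have
$\norm{q-c}_{H^k(Q_2(y))}\le C_k(\norm{F}_{H^k(Q_8(y))}+\norm{F}_{L^1_{ul}})$.

\noindent (iii) If $F_n$ is bounded in $L^1_{ul}$ and $F_n\to F$ in $L^1_{loc}$,
then $\cP F_n\to\cP F$ as distributions. The same holds in space-time for
sequences bounded in $L^\infty_tL^1_{ul}$.
\end{lemma}

For $(NS)$ the pressure law is $Dp=\cP(u\otimes u)$. To state it for $(PE)$, note
that incompressibility and the oddness of $w$ amount to
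\[
\dv\bar v=0,\qquad w=w[v]:=-\int_0^z\dv v\,dz'.
\]
Write $\bar v=\nabla^\perp\psi$, so that $\bar v^\perp=-\nabla\psi$, and put
\[
\cB(v,F)=v\cdot\nabla F+w[v]\,\partial_zF,\qquad \Theta=\partial_z^{-1}\theta .
\]
Then $p=\pi+f\psi+\Theta$ with $\pi$ independent of $z$, and $(PE)$ becomes
\begin{equation}\label{e:PE}
\begin{split}
&\partial_tv-\Delta v+\cB(v,v)+f\tilde v^\perp+\nabla\Theta+\nabla\pi=0,\\
&\partial_t\theta-\Delta\theta+\cB(v,\theta)+\kappa w=0 .
\end{split}
\end{equation}
Since $\overline{\cB(v,v)}=\dv\overline{v\otimes v}$, averaging in $z$ and taking
the divergence gives $-\Delta\pi=\dv\dv\overline{v\otimes v}$. The pressure law
is
\begin{equation}\label{e:PElaw}
D\pi=\cP\big(\overline{v\otimes v}\big).
\end{equation}

\begin{definition}
A \emph{solution} to $(PE)$ is a pair $U=(v,\theta)$, with the prescribed
parities and $\dv\bar v=0$, that satisfies \eqref{e:PE} and \eqref{e:PElaw} as
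distributions. It is \emph{strong} on $[0,T]$ if $U\in X^1([0,T])$.
\end{definition}

\subsection{Periodic approximations}\label{S:Periodic}
We use two classical facts about periodic data.

First, smooth periodic data for $(PE)$, with $v_0$ of mean zero, generate a
smooth periodic solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then
some Sobolev norm of the solution is unbounded (see \cite{PTZ}). In fact
$T^*=\infty$ by \cite{CT}, and this will also follow from Theorem
\ref{T:Apriori}. The mean of $v$ stays zero, so $\psi$ and $\pi$ are periodic.

Second, periodic divergence-free data $u_0\in L^2_{loc}$ generate a global
periodic weak solution to $(NS)$, with periodic pressure, which is weakly
continuous in time and lies in $X^0([0,T])$ for all $T$. It satisfies
\begin{multline}\label{e:LEI}
\int|u(t)|^2\xi(t)+2\int_0^t\!\!\int|Du|^2\xi\\
\le\int|u_0|^2\xi(0)+\int_0^t\!\!\int
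\Big[|u|^2(\partial_t\xi+\Delta\xi)+(|u|^2+2p)\,u\cdot D\xi\Big]
\end{multline}
for all $t$ and all $0\le\xi\in C_c^\infty([0,\infty)\times\Omega)$. Such
\emph{suitable} solutions are obtained from Leray's regularization (see
\cite{CKN,LR}).

By Lemma \ref{L:Pressure}(i), both kinds of periodic solution obey the pressure
laws above. As in \cite{ACEK}, we prepare the data by cutting off a stream
function.

\begin{lemma}\label{L:Data}
Let $(v_0,\theta_0)$ be as in Theorem \ref{T:Main1}. There are smooth periodic
data $(v_0^n,\theta_0^n)$ with the same parities, with $\dv\bar v_0^n=0$ and
$v_0^n$ of mean zero, that converge to $(v_0,\theta_0)$ in $L^2_{loc}$. They
satisfy $\norm{\theta_0^n}_{L^\infty}\le\norm{\theta_0}_{L^\infty}$ and, for each
$k\ge0$,
\[
\norm{v_0^n}_{H^k_{ul}}\le C_k\norm{v_0}_{H^k_{ul}},\qquad
\norm{\theta_0^n}_{H^k_{ul}}\le C_k\norm{\theta_0}_{H^k_{ul}}.
\]
Likewise, $u_0$ as in Theorem \ref{T:Main2} is the limit in $L^2_{loc}$ of
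periodic divergence-free fields with
$\norm{u_0^n}_{L^2_{ul}}\le C\norm{u_0}_{L^2_{ul}}$.
\end{lemma}
\begin{proof}
Write $\bar v_0=\nabla^\perp\psi_0$, where $\psi_0$ has mean zero on $B_1(0)$.
Poincar\'e's inequality along a chain of unit discs gives
$\norm{\psi_0}_{L^2(B_1(y))}\le C(1+|y|)\norm{v_0}_{L^2_{ul}}$. With
$\phi_n=\phi_{0,n}$, consider $\phi_n\theta_0$ and
\[
\nabla^\perp(\phi_n\psi_0)+\phi_n\tilde v_0=\phi_nv_0+\psi_0\nabla^\perp\phi_n .
\]
These satisfy the stated bounds, because $|\nabla^j\phi_n|\le C_jn^{-j}$ and
$\phi_n$ is supported in $B_{2n}(0)$. Mollify them at scale $1/n$ with a
nonnegative radial kernel and extend them with period $8n$.

If $u_0=(v_0,w_0)$, treat $v_0$ in the same way and replace $w_0$ by
$\phi_nw_0-\nabla\phi_n\cdot\partial_z^{-1}\tilde v_0$. This keeps the field
divergence-free.
\end{proof}

\section{The energy estimate}\label{S:Energy}

In this section $V$ is either the velocity $v$ of a smooth periodic solution to
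$(PE)$ on $[0,T]$, or the velocity $u$ of a periodic suitable solution to $(NS)$.
We set $\beta=\norm{\theta_0}_{L^\infty}+|\kappa|$ in the first case and
$\beta=0$ in the second. Define
\[
E_R(t)=\sup_y\int_{Q_R(y)}|V(t)|^2,\qquad
I_R(t)=\sup_y\int_0^t\!\!\int_{Q_R(y)}|DV|^2 .
\]
By periodicity these are bounded on $[0,T]$. The point of the following theorem
is that its bound does not depend on the period.

\begin{theorem}\label{T:Energy}
Let $\mu=1+\norm{V(0)}_{L^2_{ul}}^2+T\beta^2$. There is an absolute constant
$C_0$ such that, for $t\in[0,T]$,
\begin{equation}\label{e:Energy}
E_R(t)+I_R(t)\le C_0\mu R^2\qquad\text{whenever }R\ge e^{C_0\mu^2t}.
\end{equation}
\end{theorem}

\begin{proof}
For $(PE)$, the function $\theta+\kappa z$ solves an advection--diffusion
equation on $0<z<1/2$ with boundary values $0$ and $\kappa/2$. The maximum
principle gives
\begin{equation}\label{e:Max}
\norm{\Theta(t)}_{L^\infty}\le\norm{\theta(t)}_{L^\infty}\le\beta .
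\end{equation}

\step{The local energy inequality.}
Fix $R\ge1$ and $y$, and let $\chi=\phi_{y,R}$. Multiply the first equation of
\eqref{e:PE} by $2\chi^2v$ and integrate. The Coriolis term drops out, since
$\tilde v^\perp\cdot v$ has zero vertical average. We obtain
\begin{multline}\label{e:Local}
\int\chi^2|V(t)|^2+2\int_0^t\!\!\int\chi^2|DV|^2\le\int\chi^2|V(0)|^2\\
+\int_0^t\!\!\int\Big[|V|^2\Delta\chi^2+(|V|^2+2q)\,V\cdot\nabla\chi^2
+2\Theta\dv(\chi^2V)\Big]
\end{multline}
with $q=\pi$. For $(NS)$, the same inequality with $q=p$ and $\Theta=0$ is a case
of \eqref{e:LEI}. In both cases only the horizontal components of $V$ appear in
$V\cdot\nabla\chi^2$, and $\int V\cdot\nabla\chi^2=0$.

We have $\int\chi^2|V(0)|^2\le CR^2\norm{V(0)}_{L^2_{ul}}^2$ and
$\int|V|^2|\Delta\chi^2|\le CR^{-2}E_R$. By \eqref{e:Max},
\[
2\int\Theta\dv(\chi^2V)\le\int\chi^2|DV|^2+C\beta^2R^2+CR^{-2}E_R .
\]

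\step{The pressure.}
Split $q$ at radius $R$ by Lemma \ref{L:Pressure}(ii). The constant $c$
contributes nothing. The near field satisfies
$\norm{q_1}_{L^{3/2}}\le C\norm{V}_{L^3(Q_{8R}(y))}^2$, and the far field
satisfies $|q_2|\le CR^{-2}E_R$. Since $\int|V||\nabla\chi^2|\le CE_R^{1/2}$,
\begin{equation}\label{e:Flux}
\Big|\int(|V|^2+2q)\,V\cdot\nabla\chi^2\Big|
\le\frac CR\int_{Q_{8R}(y)}|V|^3+\frac{C}{R^2}E_R^{3/2}.
\end{equation}
Let $W(t)=1+E_1(t)$. Then $E_R\le CR^2W$, and therefore
\[
R^{-2}E_R+R^{-2}E_R^{3/2}\le CR^{-1}W^{1/2}E_R .
\]

\step{The cubic term.}
Cover $Q_{8R}(y)$ by cylinders $Q^j\subset Q_{10R}(y)$ of radius $1$ with bounded
overlap. Let $e_j=\int_{Q^j}|V|^2$ and $d_j=\int_{Q^j}|DV|^2$. Lemma \ref{L:GN}
with $r=3$, together with $e_j\le W$, gives
\[
\int_{Q^j}|V|^3\le Ce_j^{3/4}(e_j+d_j)^{3/4}
\le CW^{1/2}\big(e_j+e_j^{1/4}d_j^{3/4}\big).
\]
We sum over $j$ using H\"older's inequality and $\sum_je_j\le CE_R$. Young's
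inequality then yields, for any $\eps>0$,
\begin{equation}\label{e:Cubic}
\frac1R\int_{Q_{8R}(y)}|V|^3\le\eps\int_{Q_{10R}(y)}|DV|^2
+C_\eps\Big(\frac{W^{1/2}}{R}+\frac{W^2}{R^4}\Big)E_R .
\end{equation}

Insert these bounds into \eqref{e:Local} and take the supremum over $y$. The
first term on the right of \eqref{e:Cubic} contributes at most $C\eps I_R(t)$,
which is absorbed once $\eps$ is a small absolute constant. Thus
\[
E_R(t)+I_R(t)\le C\mu R^2
+C\int_0^t\Big(\frac{W^{1/2}}{R}+\frac{W^2}{R^4}\Big)E_R\,ds .
\]
Set $A_1(t)=\int_0^tW^{1/2}\,ds$ and $A_2(t)=\int_0^tW^2\,ds$. By Gr\"onwall's
lemma,
\begin{equation}\label{e:AllR}
E_R(t)+I_R(t)\le C\mu R^2
\exp\Big(\frac{CA_1(t)}{R}+\frac{CA_2(t)}{R^4}\Big)
\end{equation}
for \emph{every} $R\ge1$ and $t\in[0,T]$.

\step{Choice of the radius.}
Define $\rho(t)\ge1$ by
\[
\rho(t)^4=1+A_1(t)^4+A_2(t).
\]
If $R\ge\rho(t)$, the exponential in \eqref{e:AllR} is bounded by an absolute
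constant, and so
\begin{equation}\label{e:BigR}
E_R(t)+I_R(t)\le C\mu R^2 .
\end{equation}
Taking $R=\rho(t)$ and using $E_1\le E_R$, we find $W(t)\le C\mu\rho(t)^2$. The
function $\rho^4$ is absolutely continuous, and almost everywhere
\[
(\rho^4)'=4A_1^3W^{1/2}+W^2\le C\mu^{1/2}\rho^4+C\mu^2\rho^4\le C\mu^2\rho^4 .
\]
Since $\rho(0)=1$, we conclude that $\rho(t)\le e^{C\mu^2t}$. Now
\eqref{e:Energy} follows from \eqref{e:BigR}.
\end{proof}

\begin{remark}
The last step uses that the volume of $Q_R$ grows like $R^2$. For bounded data on
$\R^3$ one would have only $W\le C\mu\rho^3$, and the inequality for $\rho$ would
be superlinear. We make no claim about that problem.
\end{remark}

\section{$(PE)$ in uniformly local Sobolev spaces}\label{S:PE}

\subsection{A priori estimates}\label{S:Apriori}

\begin{theorem}\label{T:Apriori}
Let $U=(v,\theta)$ be a smooth periodic solution to $(PE)$ on $[0,T]$ with
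$\norm{v_0}_{L^2_{ul}}+\norm{\theta_0}_{L^\infty}\le M$. For every $k\ge0$ and
$\tau\in(0,T)$,
\[
\norm{U}_{X^k([\tau,T])}\le C,
\]
where $C$ depends only on $k$, $\tau$, $M$, $f$, $\kappa$, and an upper bound for
$T$. If also $\norm{U(0)}_{H^k_{ul}}\le M$, we may take $\tau=0$.
\end{theorem}

Throughout this subsection $y\in\R^2$ is arbitrary, norms and integrals are taken
over $Q=Q_8(y)$, and $\norm{\cdot}$ is the $L^2$ norm. We use the cutoff
\[
\chi(t,x)=\eta(t)\,\phi_{y,1}(x).
\]
If $\tau=0$, then $\eta\equiv1$. Otherwise $\eta$ is smooth with values in
$[0,1]$, vanishes on $[0,\tau/2]$, and equals $1$ on $[\tau,T]$. Each step below
gives a bound on $[\tau,T]$ that is uniform in $y$. When $\tau>0$, the earlier
steps are used with $\tau/2$ in place of $\tau$, and the initial terms vanish. A
function of time is called \emph{integrable} if its integral over the support of
$\eta$ is bounded by a constant as in the theorem.

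We begin with a linear estimate. It shows that the pressure costs one derivative
less than the other terms.

\begin{lemma}\label{L:Parabolic}
Let $F$ be smooth and satisfy $\partial_tF-\Delta F+\nabla q=N$. Assume either
that $q=0$, or that $q$ is independent of $z$ and $\dv\bar F=0$. Then for
$P=\chi DF$ and any $c=c(t)$,
\[
\frac{d}{dt}\norm{P}^2+\norm{DP}^2
\le C\big(\norm{\chi N}^2+\norm{DF}^2+\norm{q-c}_{L^2(Q_2(y))}^2\big).
\]
\end{lemma}
\begin{proof}
Apply $\partial_j$, multiply by $\chi^2\partial_jF$, integrate, and sum over $j$.
With $P_j=\chi\partial_jF$, this gives
\begin{multline*}
\frac12\frac{d}{dt}\norm{P}^2+\norm{DP}^2
=\int(\chi\partial_t\chi+|\nabla\chi|^2)|DF|^2\\
-\int\chi N\cdot(\partial_jP_j+\partial_j\chi\,\partial_jF)
-2\int(q-c)\,\partial_j(\nabla\chi\cdot P_j).
\end{multline*}
For the last term we integrated by parts twice and used $\dv\partial_j\bar F=0$.
The Cauchy--Schwarz and Young inequalities finish the proof.
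\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:Apriori}}]
We will repeatedly use that, at each $x$,
\begin{equation}\label{e:w}
\sup_z|w[v]|\le C\norm{\nabla v}_{L^2_z}.
\end{equation}

\step{The case $k=0$.}
Theorem \ref{T:Energy} bounds $v$ in $X^0([0,T])$. For $\theta$, with
$\phi_y=\phi_{y,1}$, we have
\begin{equation}\label{e:ThetaEnergy}
\frac{d}{dt}\int\phi_y^2\theta^2+2\int\phi_y^2|D\theta|^2
=\int\theta^2(\Delta\phi_y^2+v\cdot\nabla\phi_y^2)-2\kappa\int\phi_y^2w\theta .
\end{equation}
By \eqref{e:Max} and \eqref{e:w}, the right side is at most
$C(1+\norm{v}_{H^1})$. So $U$ is bounded in $X^0([0,T])$. Consequently
\[
\alpha(t)=1+\norm{U(t)}_{H^1}^2
\]
is integrable, and Lemma \ref{L:GN} gives
\begin{equation}\label{e:alpha}
\norm{v}_{4,2}^4+\norm{\bar v}_{L^4}^4+\norm{v}_{L^3}^4\le C\alpha .
\end{equation}

\step{The $L^4$ norm of $\tilde v$.}
Subtracting from the first equation of \eqref{e:PE} its vertical average removes
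$\pi$:
\[
\partial_t\tilde v-\Delta\tilde v+\cB(v,\tilde v)+\tilde v\cdot\nabla\bar v
-\dv\overline{\tilde v\otimes\tilde v}+f\tilde v^\perp+\nabla\Theta=0 .
\]
We multiply by $\chi^8|\tilde v|^2\tilde v$ and integrate. Put
\begin{gather*}
g=\chi^4|\tilde v|^2,\qquad h=1+|v|+|\bar v|,\\
\Lambda^2=\int\chi^8|\tilde v|^2|D\tilde v|^2,\qquad
J=\int\big(g^{7/4}h^{3/2}+h^3\big).
\end{gather*}
The terms in which derivatives fall on $\chi$ are bounded by
\[
C\int\big(\chi^7|v||\tilde v|^4+\chi^6|\tilde v|^4\big)
\le C\int\big(g^{7/4}h^{3/2}+g^{3/2}h\big)\le CJ .
\]
For the same reason,
\begin{equation}\label{e:gH1}
\norm{g}_{H^1}^2\le C\Lambda^2+CJ .
\end{equation}
The Coriolis term vanishes. After an integration by parts, \eqref{e:Max} shows
that the term with $\nabla\Theta$ is at most $C\Lambda\norm{\tilde v}+CJ\le
C\Lambda+CJ$. The other two terms are estimated by applying Cauchy--Schwarz first
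in $z$ and then in $x$:
\begin{align*}
\int\chi^8|\nabla\bar v||\tilde v|^4
&\le\norm{\nabla\bar v}\,\norm{g}_{4,2}^2
\le C\alpha^{1/2}\norm{g}\,\norm{g}_{H^1},\\
\int\chi^8\,\overline{|\tilde v||\nabla\tilde v|}\,|\tilde v|^3
&\le\Lambda\norm{g}_{4,2}\norm{\tilde v}_{4,2}
\le C\alpha^{1/4}\Lambda\norm{g}^{1/2}\norm{g}_{H^1}^{1/2}.
\end{align*}
Young's inequality and \eqref{e:gH1} now give
\[
\frac{d}{dt}\norm{g}^2+\Lambda^2\le C\alpha(1+\norm{g}^2)+CJ .
\]
It remains to bound $J$. By Lemma \ref{L:GN} with $r=7/2$,
\begin{align*}
\int g^{7/4}h^{3/2}
&\le\norm{g}_{L^{7/2}}^{7/4}\norm{h}_{L^3}^{3/2}
\le C\norm{g}^{5/8}\norm{g}_{H^1}^{9/8}\norm{h}_{L^3}^{3/2}\\
&\le\eps\norm{g}_{H^1}^2+C_\eps\norm{g}^{10/7}\norm{h}_{L^3}^{24/7}.
\end{align*}
Since $24/7<4$ and $\norm{h}_{L^3}^4\le C\alpha$, it follows from \eqref{e:gH1}
that $J\le\eps\Lambda^2+C_\eps\alpha(1+\norm{g}^2)$ for every small $\eps$. Hence
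$\frac{d}{dt}\norm{g}^2\le C\alpha(1+\norm{g}^2)$. When $\tau=0$, the initial
value is controlled by the embedding $H^1\subset L^4$. Gr\"onwall's lemma gives
\[
\sup_{\tau\le t\le T}\norm{\tilde v(t)}_{L^4_{ul}}\le C .
\]
Combining this with \eqref{e:alpha} and Lemma \ref{L:GN}, we have for any $F$
\begin{equation}\label{e:Form}
\norm{\,|v||F|\,}^2
\le2\norm{\bar v}_{L^4}^2\norm{F}_{4,2}^2+2\norm{\tilde v}_{L^4}^2\norm{F}_{L^4}^2
\le\eps\norm{F}_{H^1}^2+C_\eps\alpha\norm{F}^2 .
\end{equation}

\step{The vertical derivative of $v$.}
The field $\zeta=\partial_zv$ satisfies
\[
\partial_t\zeta-\Delta\zeta+\cB(v,\zeta)+\zeta\cdot\nabla v-(\dv v)\zeta
+f\zeta^\perp+\nabla\theta=0 .
\]
Multiply by $\chi^2\zeta$ and let $Z=\chi\zeta$. The transport term is at most
$C\int|v||Z||\zeta|$. Moving the horizontal derivative off $v$ gives
\[
\Big|\int\big(Z\cdot\nabla v-(\dv v)Z\big)\cdot Z\Big|\le C\int|v||Z||\nabla Z| .
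\]
Since $\norm{\zeta}^2+\norm{\nabla\theta}^2\le\alpha$, we arrive at
\[
\frac12\frac{d}{dt}\norm{Z}^2+\norm{DZ}^2
\le C\alpha+C\norm{\,|v||Z|\,}\big(\norm{DZ}+\alpha^{1/2}\big).
\]
By \eqref{e:Form},
$\frac{d}{dt}\norm{Z}^2+\norm{DZ}^2\le C\alpha(1+\norm{Z}^2)$. Thus $\zeta$ is
bounded in $X^0([\tau,T])$, and Lemma \ref{L:GN} shows that
$b(t)=\norm{\zeta(t)}_{4,2}^4$ is integrable.

\step{The case $k=1$.}
Apply Lemma \ref{L:Parabolic} to $F=v$, so that $P=\chi Dv$. By \eqref{e:Form},
\eqref{e:w}, and Lemma \ref{L:GN},
\[
\norm{\chi\cB(v,v)}^2\le C\norm{\,|v||P|\,}^2+C\norm{P}_{4,2}^2\norm{\zeta}_{4,2}^2
\le\eps\norm{P}_{H^1}^2+C_\eps(\alpha+b)\norm{P}^2 .
\]
Also $\norm{f\tilde v^\perp+\nabla\Theta}^2\le C\alpha$. By Lemma
\ref{L:Pressure}(ii) and \eqref{e:alpha},
\[
\norm{\pi-c}_{L^2(Q_2(y))}^2\le C(\norm{v}_{4,2}^4+1)\le C\alpha .
\]
Therefore
\[
\frac{d}{dt}\norm{P}^2+\frac12\norm{DP}^2\le C(\alpha+b)(1+\norm{P}^2),
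\]
and $v$ is bounded in $X^1([\tau,T])$.

Next apply Lemma \ref{L:Parabolic} to $F=\theta$, with $P=\chi D\theta$. At each
$x$, both $\sup_z|v|$ and $\sup_z|w|$ are at most $C\norm{(v,Dv)}_{L^2_z}$. Hence
\[
\norm{\chi\cB(v,\theta)}^2\le C\norm{(v,Dv)}_{4,2}^2\norm{P}_{4,2}^2
\le\eps\norm{P}_{H^1}^2+C_\eps\norm{v}_{H^2}^2\norm{P}^2 .
\]
Since $\norm{v}_{H^2}^2$ is integrable and $\norm{\kappa w}^2\le C\alpha$,
Gr\"onwall's lemma bounds $\theta$ in $X^1([\tau,T])$.

\step{The case $k\ge2$.}
Assume the result for $k-1$, so that $\gamma(t)=1+\norm{U(t)}_{H^k}^2$ is
integrable. Put $m_j(x)=\sum_{i\le j}\norm{D^iU(x,\cdot)}_{L^2_z}$. By Lemma
\ref{L:GN}, $\norm{m_{k-1}}_{L^4}^4\le C\gamma$. We have
$\sup_z(|D^jv|+|D^jw|)\le Cm_{j+1}$, so the Leibniz rule gives
\[
\norm{D^{k-1}\cB(v,U)}_{L^2_z}\le C\sum_{j=1}^km_jm_{k+1-j}
\le Cm_{k-1}^2+Cm_{k-1}\norm{D^kU}_{L^2_z}.
\]
With $P=\chi D^kU$, it follows that
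\[
\norm{\chi D^{k-1}\cB(v,U)}^2\le C\gamma+C\gamma^{1/2}\norm{P}\,\norm{P}_{H^1}.
\]
The derivatives of order $k-1$ of $f\tilde v^\perp$, $\nabla\Theta$, and
$\kappa w$ have squared norm at most $C\gamma$. Lemma \ref{L:Pressure}(ii) gives
\[
\norm{\pi-c}_{H^{k-1}(Q_2(y))}^2\le C(\norm{m_{k-1}}_{L^4}^4+1)\le C\gamma .
\]
Applying Lemma \ref{L:Parabolic} to all derivatives of order $k-1$ of $v$ and
$\theta$ and summing, we get
$\frac{d}{dt}\norm{P}^2+\frac12\norm{DP}^2\le C\gamma(1+\norm{P}^2)$.
Gr\"onwall's lemma completes the induction.
\end{proof}

\subsection{Existence of solutions}

\begin{theorem}\label{T:PE}
Let $U_0=(v_0,\theta_0)$ be as in Theorem \ref{T:Main1}. There is a solution
$U=(v,\theta)$ to $(PE)$ on $(0,\infty)$ with the following properties.

\noindent (i) $U$ and all of its space and time derivatives are bounded on
$[\tau,T]\times\Omega$ for $0<\tau<T<\infty$, and $U(t)\to U_0$ in $L^2_{loc}$ as
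$t\to0$.

\noindent (ii) Let $\beta=\norm{\theta_0}_{L^\infty}+|\kappa|$ and
$\mu=1+\norm{v_0}_{L^2_{ul}}^2+t\beta^2$. Then
$\norm{\theta(t)}_{L^\infty}\le\beta$ and, with $C$ an absolute constant,
\[
\sup_y\Big(\int_{Q_R(y)}|v(t)|^2+\int_0^t\!\!\int_{Q_R(y)}|Dv|^2\Big)\le C\mu R^2
\qquad\text{for }R\ge e^{C\mu^2t}.
\]

\noindent (iii) If $U_0\in H^k_{ul}$, then $U\in X^k([0,T])$ for every $T$.

Moreover, any two strong solutions $U_1,U_2$ on $[0,T]$ satisfy
\begin{equation}\label{e:Stability}
\sup_{t\le T}\norm{U_1(t)-U_2(t)}_{L^2_{ul}}\le C\norm{U_1(0)-U_2(0)}_{L^2_{ul}},
\end{equation}
where $C$ depends only on $T$, $f$, $\kappa$, and their norms in $X^1([0,T])$. In
particular, strong solutions are unique.
\end{theorem}

\begin{proof}
\textbf{Approximating sequence and uniform bounds.}
Let $U^n$ be the smooth periodic solutions with the data of Lemma \ref{L:Data}.
For fixed $n$, Theorem \ref{T:Apriori} with $\tau=0$ bounds every Sobolev norm on
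bounded time intervals, so $U^n$ is global. The same theorem bounds $U^n$,
uniformly in $n$, in $X^0([0,T])$ and in $X^k([\tau,T])$ for all $k$ and
$\tau>0$.

\step{The limit solves $(PE)$.}
By Sobolev embedding, all spatial derivatives of $U^n$ are bounded on
$[\tau,T]\times\Omega$, uniformly in $n$. By Lemma \ref{L:Pressure}(ii), $\cP$
preserves the class of fields with bounded derivatives of all orders.
Differentiating \eqref{e:PE} and \eqref{e:PElaw} in time therefore gives uniform
bounds on all space-time derivatives. A subsequence converges in
$C^\infty_{loc}((0,\infty)\times\Omega)$ to some $U$. Lemma \ref{L:Pressure}(iii)
shows that $U$ satisfies \eqref{e:PE} with \eqref{e:PElaw}. The bounds in (i),
(ii), and (iii) follow from \eqref{e:Max}, Theorems \ref{T:Energy} and
\ref{T:Apriori}, and Fatou's lemma.

\step{The initial data.}
We have $\cB(v^n,U^n)=\dv(v^n\otimes U^n)+\partial_z(w^nU^n)$, and both products
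are bounded in $L^2(0,1;L^1_{loc})$. By Lemmas \ref{L:Pressure}(ii) and
\ref{L:GN}, $\nabla\pi^n$ is bounded in $L^2(0,1;H^{-1}_{loc})$. Hence
$\partial_tU^n$ is bounded in $L^2(0,1;H^{-3}_{loc})$, and so $U(t)\to U_0$
weakly in $L^2_{loc}$.

Now use \eqref{e:Local} and \eqref{e:Flux} with $R=1$, together with
\eqref{e:ThetaEnergy}. Since $v^n$ is bounded in $L^4(0,1;L^3(Q_8(y)))$, for
$t\le1$ we get
\begin{equation}\label{e:Initial}
\int\phi_{y,1}^2|U^n(t)|^2\le\int\phi_{y,1}^2|U^n(0)|^2+Ct^{1/4}.
\end{equation}
Letting $n\to\infty$ and then $t\to0$ shows that the convergence to $U_0$ is
strong in $L^2_{loc}$.

\step{Uniqueness.}
Let $U_1,U_2$ be strong solutions. By \eqref{e:w} and Lemmas \ref{L:GN} and
\ref{L:Pressure}(ii), every term of \eqref{e:PE} is locally square integrable in
space-time, which justifies the computation below. The difference
$\delta=U_1-U_2=(\delta_v,\delta_\theta)$ satisfies
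\[
\partial_t\delta-\Delta\delta+\cB(v_1,\delta)+\cB(\delta_v,U_2)
+\big(f\tilde\delta_v^\perp+\nabla\partial_z^{-1}\delta_\theta+\nabla q,\
\kappa w[\delta_v]\big)=0,
\]
where $Dq=\cP(\overline{v_1\otimes\delta_v+\delta_v\otimes v_2})$. Let
$\chi=\phi_{y,1}$, $Y=\chi\delta$, and $d(t)=\norm{\delta(t)}_{L^2_{ul}}$, and
take norms over $Q_8(y)$. Note that $v_1,v_2$ are bounded in $L^4$ and that
$\norm{\chi\nabla\delta}\le\norm{Y}_{H^1}+Cd$. We multiply by $\chi^2\delta$ and
estimate each term.

The transport term is at most
$C\norm{v_1}_{L^4}\norm{Y}_{L^4}\norm{\delta}\le Cd\norm{Y}_{H^1}$. Lemma
\ref{L:Pressure}(ii) with $r=4/3$ gives $\norm{q-c}_{L^{4/3}(Q_2(y))}\le Cd$, so
\[
\Big|\int\chi^2\delta_v\cdot\nabla q\Big|
=2\Big|\int(q-c)\,\chi\nabla\chi\cdot\delta_v\Big|\le Cd\norm{Y}_{H^1}.
\]
The Coriolis term vanishes. The terms with $\partial_z^{-1}\delta_\theta$ and
$\kappa$ are at most $Cd(\norm{Y}_{H^1}+d)$, by an integration by parts and
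\eqref{e:w}, respectively. Finally,
\begin{align*}
\Big|\int\chi^2\cB(\delta_v,U_2)\cdot\delta\Big|
&\le\norm{\nabla U_2}\,\norm{Y}_{L^4}^2
+C\norm{\chi\nabla\delta}\,\norm{\partial_zU_2}_{4,2}\norm{Y}_{4,2}\\
&\le\eps\norm{Y}_{H^1}^2+C_\eps d^2+C_\eps\norm{U_2}_{H^2}^2\norm{Y}^2 .
\end{align*}
Altogether,
\[
\frac{d}{dt}\norm{Y}^2\le C\norm{U_2}_{H^2(Q_8(y))}^2\norm{Y}^2+Cd^2 .
\]
The coefficient of $\norm{Y}^2$ has time integral bounded uniformly in $y$. We
apply Gr\"onwall's lemma for fixed $y$, and only afterwards take the supremum
over $y$. This gives
\[
d(t)^2\le Cd(0)^2+C\int_0^td(s)^2\,ds,
\]
and a second application of Gr\"onwall's lemma yields \eqref{e:Stability}.
\end{proof}

\begin{remark}
We do not claim uniqueness for data that lie only in $L^2_{ul}$. We also do not
treat a no-slip bottom, for which the bottom stress enters the equation for $\pi$
and \eqref{e:PElaw} no longer holds.
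\end{remark}

\section{$(NS)$ in uniformly local spaces}\label{S:NS}

\begin{theorem}\label{T:NS}
Let $u_0\in L^2_{ul}$ be divergence-free and $\mu=1+\norm{u_0}_{L^2_{ul}}^2$.
There is a distributional solution $(u,p)$ to $(NS)$ on $(0,\infty)\times\Omega$
with $p\in L^{5/3}_{loc}$ and $Dp=\cP(u\otimes u)$. It satisfies \eqref{e:LEI},
the velocity is weakly continuous in time, and $u(t)\to u_0$ in $L^2_{loc}$ as
$t\to0$. For an absolute constant $C$ and all $t\ge0$,
\begin{equation}\label{e:NSBound}
\sup_y\Big(\int_{Q_R(y)}|u(t)|^2+\int_0^t\!\!\int_{Q_R(y)}|Du|^2\Big)\le C\mu R^2
\qquad\text{for }R\ge e^{C\mu^2t}.
\end{equation}
\end{theorem}

\begin{proof}
\textbf{Uniform bounds.}
Let $(u^n,p^n)$ be periodic suitable solutions with the data of Lemma
\ref{L:Data}. Normalize $p^n(t)$ to have mean zero on $Q_1(0)$. By Theorem
\ref{T:Energy}, each $u^n$ satisfies \eqref{e:NSBound}. Fix $T$ and $R$. By Lemma
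\ref{L:GN}, $u^n$ is bounded in $L^{10/3}((0,T)\times Q_{8R}(0))$. By Lemma
\ref{L:Pressure}(ii), $p^n$ is bounded in $L^{5/3}((0,T)\times Q_R(0))$. The
equation then bounds $\partial_tu^n$ in $L^{5/3}(0,T;W^{-1,5/3}(Q_R(0)))$.

\step{Passage to the limit.}
The Aubin--Lions lemma, the Arzel\`a--Ascoli theorem, and a diagonal argument
give a subsequence with the following convergence on bounded subsets of
$[0,\infty)\times\Omega$. The velocities $u^n$ converge to a weakly continuous
$u$ strongly in $L^2$, and hence in $L^3$. For every $t$, $u^n(t)\to u(t)$ weakly
in $L^2$. Also $Du^n\to Du$ weakly in $L^2$ and $p^n\to p$ weakly in $L^{5/3}$.

It follows that $(u,p)$ solves $(NS)$, and Lemma \ref{L:Pressure}(iii) gives
$Dp=\cP(u\otimes u)$. The right side of \eqref{e:LEI} converges. The left sides
of \eqref{e:LEI} and \eqref{e:NSBound} are weakly lower semicontinuous. So both
inequalities hold for $(u,p)$.

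\step{The initial data.}
Weak continuity gives $u(t)\to u_0$ weakly in $L^2_{loc}$. Inequality
\eqref{e:Initial} holds for $u^n$, by the same proof, and upgrades this to strong
convergence.
\end{proof}

\appendix
\section{The pressure identity}\label{A:Pressure}

\begin{proof}[\textbf{Proof of Lemma \ref{L:Pressure}}]
In \eqref{e:P}, the first kernel is compactly supported. By \eqref{e:G}, the
second is bounded by $C(1+|x|)^{-3}$. Its convolution with $F\in L^1_{ul}$
therefore converges absolutely, and the part coming from distances greater than
$L\ge1$ is at most $CL^{-1}\norm{F}_{L^1_{ul}}$. This proves (iii).

If $F$ has compact support, we can move the derivatives back onto $F$ to get
\[
\cP F=-D\big(G*\partial_i\partial_jF^{ij}\big).
\]
For general $F$, apply this to $\phi_{0,n}F$ and use (iii). We find that $\cP F$
is independent of $a$, is curl-free, and has divergence
$-\partial_i\partial_jF^{ij}$, and that its vertical component has zero vertical
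average. Hence $\cP F=Dq$ as claimed. Since $\cP$ commutes with translations,
$\cP F$ is independent of $z$ when $F$ is. Its vertical component then vanishes,
so $q$ is independent of $z$. If $F$ is periodic, then $\cP F$ is periodic. It
has mean zero, because its first term is a derivative of a periodic distribution
and the kernel of its second term has integral zero. So $q$ is periodic. This
proves (i).

For (ii), let $\varphi=\phi_{y,4R}$ and $Y=(y,0)$, and define for
$X\in Q_{2R}(y)$
\begin{align*}
q_1&=-\partial_i\partial_jG*(\varphi F^{ij}),\\
q_2(X)&=-\int\big[\partial_i\partial_jG(X-X')-\partial_i\partial_jG(Y-X')\big]
\big((1-\varphi)F^{ij}\big)(X')\,dX'.
\end{align*}
Then $Dq_1=\cP(\varphi F)$. Cutting off as before and using (iii), we also have
$Dq_2=\cP((1-\varphi)F)$ on $Q_{2R}(y)$. So $q-q_1-q_2$ is constant there.

Convolution with $\partial_i\partial_jG$ is bounded on $L^2(\Omega)$ by
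Plancherel's theorem. Its kernel satisfies H\"ormander's condition, by
\eqref{e:G} and the bound $|D^3G(X)|\le C|X|^{-4}$ near the origin. By
Calder\'on--Zygmund theory on the doubling space $\Omega$, it is bounded on $L^r$
for $1<r<\infty$. It also commutes with derivatives. This gives the bounds on
$q_1$.

In the integral defining $q_2$ we have $|x'-y|\ge4R$ and $|X-Y|\le3R$. The mean
value theorem and \eqref{e:G} give
\[
|q_2(X)|\le CR\int_{|x'-y|\ge4R}\frac{|F(X')|}{|x'-y|^3}\,dX'
\le\frac{C}{R^2}\sup_{y'}\norm{F}_{L^1(Q_R(y'))},
\]
where the last step follows by covering the region of integration with cylinders
of radius $R$. When $R=1$, differentiating under the integral bounds every
derivative of $q_2$ on $Q_2(y)$ by a multiple of $\norm{F}_{L^1_{ul}}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACEK} D.~M. Ambrose, E.~Cozzi, D.~Erickson, and J.~P. Kelliher,
\emph{Existence of solutions to fluid equations in H\"older and uniformly local
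Sobolev spaces}, J. Differential Equations \textbf{364} (2023).

\bibitem{AZ} P.~Anthony and S.~Zelik, \emph{Infinite-energy solutions for the
Navier--Stokes equations in a strip revisited}, Commun. Pure Appl. Anal.
\textbf{13} (2014).

\bibitem{BKT} Z.~Bradshaw, I.~Kukavica, and T.-P. Tsai, \emph{Existence of global
weak solutions to the Navier--Stokes equations in weighted spaces}, Indiana Univ.
Math. J. \textbf{71} (2022).

\bibitem{BT} Z.~Bradshaw and T.-P. Tsai, \emph{Global existence, regularity, and
uniqueness of infinite energy solutions to the Navier--Stokes equations}, Comm.
Partial Differential Equations \textbf{45} (2020).

\bibitem{CKN} L.~Caffarelli, R.~Kohn, and L.~Nirenberg, \emph{Partial regularity
of suitable weak solutions of the Navier--Stokes equations}, Comm. Pure Appl.
Math. \textbf{35} (1982).

\bibitem{CT} C.~Cao and E.~S. Titi, \emph{Global well-posedness of the
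three-dimensional viscous primitive equations of large scale ocean and atmosphere
dynamics}, Ann. of Math. \textbf{166} (2007).

\bibitem{CK} D.~Cobb and H.~Koch, \emph{Unbounded Yudovich solutions of the Euler
equations}, arXiv:2410.05054.

\bibitem{FL} P.~G. Fern\'andez-Dalgo and P.~G. Lemari\'e-Rieusset, \emph{Weak
solutions for Navier--Stokes equations with initial data in weighted $L^2$
spaces}, Arch. Ration. Mech. Anal. \textbf{237} (2020).

\bibitem{FD} J.~Fritz and R.~L. Dobrushin, \emph{Non-equilibrium dynamics of
two-dimensional infinite particle systems with a singular interaction}, Comm.
Math. Phys. \textbf{57} (1977).

\bibitem{Ga} Th.~Gallay, \emph{Infinite energy solutions of the two-dimensional
Navier--Stokes equations}, arXiv:1411.5156.

\bibitem{GGHHK} Y.~Giga, M.~Gries, M.~Hieber, A.~Hussein, and T.~Kashiwabara,
\emph{The primitive equations in the scaling-invariant space $L^\infty(L^1)$},
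J. Evol. Equ. \textbf{21} (2021).

\bibitem{GMS} Y.~Giga, S.~Matsui, and O.~Sawada, \emph{Global existence of
two-dimensional Navier--Stokes flow with nondecaying initial velocity}, J. Math.
Fluid Mech. \textbf{3} (2001).

\bibitem{Ke} J.~P. Kelliher, \emph{A characterization at infinity of bounded
vorticity, bounded velocity solutions to the 2D Euler equations}, Indiana Univ.
Math. J. \textbf{64} (2015).

\bibitem{Ko} G.~M. Kobelkov, \emph{Existence of a solution ``in the large'' for
ocean dynamics equations}, J. Math. Fluid Mech. \textbf{9} (2007).

\bibitem{KZ} I.~Kukavica and M.~Ziane, \emph{On the regularity of the primitive
equations of the ocean}, Nonlinearity \textbf{20} (2007).

\bibitem{KT} H.~Kwon and T.-P. Tsai, \emph{Global Navier--Stokes flows for
non-decaying initial data with slowly decaying oscillation}, Comm. Math. Phys.
\textbf{375} (2020).

\bibitem{LR} P.~G. Lemari\'e-Rieusset, \emph{Recent Developments in the
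Navier--Stokes Problem}, Chapman \& Hall/CRC, 2002.

\bibitem{LTW} J.-L. Lions, R.~Temam, and S.~Wang, \emph{On the equations of the
large-scale ocean}, Nonlinearity \textbf{5} (1992).

\bibitem{PTZ} M.~Petcu, R.~Temam, and M.~Ziane, \emph{Some mathematical problems
in geophysical fluid dynamics}, Handbook of Numerical Analysis, vol.~14,
Elsevier, 2009.

\bibitem{Se} P.~Serfati, \emph{Solutions $C^\infty$ en temps, $n$-log Lipschitz
born\'ees en espace et \'equation d'Euler}, C. R. Acad. Sci. Paris S\'er. I
\textbf{320} (1995).

\bibitem{Z07} S.~Zelik, \emph{Spatially nondecaying solutions of the 2D
Navier--Stokes equation in a strip}, Glasg. Math. J. \textbf{49} (2007).

\bibitem{Z08} S.~Zelik, \emph{Weak spatially nondecaying solutions of 3D
Navier--Stokes equations in cylindrical domains}, in Instability in Models
Connected with Fluid Flows II, Springer, 2008.

\bibitem{Z13} S.~Zelik, \emph{Infinite energy solutions for damped Navier--Stokes
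equations in $\R^2$}, J. Math. Fluid Mech. \textbf{15} (2013).

\end{thebibliography}

\end{document}
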